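\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\proof}{{\noindent \it Proof:\ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Hp}{H_{\mathrm{at}}}
\newcommand{\Ep}{E_{\mathrm{at}}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Nf}{N_{\mathrm f}}
\newcommand{\ad}{a^{\dagger}}

\begin{document}

\title{Infrared Catastrophe for Nelson's Model\\
from a Bounded Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Hamiltonian of the massless Nelson model
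without infrared cutoff has no ground state. The proof computes one
commutator with a bounded operator and takes one limit. It needs no
pull-through formula, no resolvent and no spatial localization, and it
shows that the Hamiltonian has no eigenvalue at all. We also recover the
divergence of the total number of soft bosons, with its exact leading
coefficient.
\end{abstract}

\section{Introduction}
\label{section:intro}

This paper gives a simpler proof of Hirokawa's theorem \cite{hirokawa} on
the infrared (IR) catastrophe for Nelson's model \cite{nelson}. In this
model a quantum particle in $\R^{3}$, subject to an external potential, is
coupled linearly to a massless scalar Bose field. The theorem says that,
for strongly confining potentials as well as for Coulomb-type ones, there
is no ground state once the IR cutoff is removed. A companion result of
\cite{hirokawa} says that the number of bosons in the ground state of the
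cutoff model, the number of {\it soft bosons}, diverges logarithmically as
the cutoff tends to zero.

For confining potentials, non-existence of a ground state was proved by
L\H{o}rinczi, Minlos and Spohn \cite{lms} with functional integrals, and
by Derezi\'{n}ski and G\'{e}rard \cite{dg} with the pull-through formula.
Earlier, Arai, Hirokawa and Hiroshima \cite{ahh} had excluded eigenvectors
with finite expected boson number in a class of related models. Hirokawa
\cite{hirokawa} reached decaying potentials by combining a pull-through
formula with a binding inequality and exponential decay, and Panati
\cite{panati} treated several particles under a binding condition.

The closest earlier work is that of Hiroshima and Matte \cite[\S 4]{hm}.
They refined the argument of \cite{dg} so that no binding condition is
needed, and excluded ground states for all Kato decomposable potentials,
even without ultraviolet cutoff. The observation that localization can be
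avoided is therefore theirs. Related arguments for translation invariant
models are in \cite{hh,dam}.

The operator-theoretical proofs in \cite{dg,hirokawa,panati,hm} share one
scheme. One gives a meaning to the pointwise annihilation operator $a(k)$
on a hypothetical ground state $\psi$. One proves the pull-through
formula, which expresses $a(k)\psi$ through the resolvent
$(H-E+|k|)^{-1}$. One extracts the singularity of this expression at
$k=0$. Finally, one shows that no vector of the Fock space has such a
singularity, even if its expected boson number is infinite.

We use none of these steps. Let $P$ be the projection onto the states with
no boson of momentum $|k|<\varepsilon$, and let $g$ be a normalized
one-boson function supported in $|k|<\varepsilon$. The operator
$$A=\ad(g)P$$
is bounded, and so is $[H,A]$. The expectation of $[H,A]$ in an
eigenvector vanishes. But $\varepsilon^{-1}[H,A]$ converges weakly to a
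nonzero constant as $\varepsilon\to0$, for the natural choice of $g$. That
is the whole proof. It does not use that the eigenvalue is the lowest one,
so it excludes all eigenvalues. To our knowledge, the proof and this
stronger conclusion are new.

The physical picture is as follows. In any vector of the Fock space, the
modes $|k|<\varepsilon$ are almost empty when $\varepsilon$ is small. When
they are empty, the particle drives them at a rate of order $\varepsilon$.
Every term that could balance this drive has size $\varepsilon$ times the
amplitude for these modes to be occupied, which is too small. Hence no
state is stationary.

The ingredients have precedents. That a commutator has zero expectation in
an eigenvector is the classical virial principle. The projection $P$ is a
standard tool for models with an IR cutoff; see, e.g., \cite{fgs}. A
bounded operator connecting the vacuum with one-boson states is used in
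the positive commutator method of \cite{bfss}, as a correction to the
generator of dilations at small coupling.

We state the results in \S\ref{section:main}. The commutator is computed
in \S\ref{section:identity}, and the non-existence theorem is proved in
\S\ref{section:absence}. The last two sections concern only the soft-boson
divergence and play no part in that proof. They use known methods, and are
included so that all four theorems of \cite{hirokawa} are proved here. In
\S\ref{section:number} we estimate the number of soft bosons, and in
\S\ref{section:position} we make the estimate uniform in the cutoff.

\section{Main results}
\label{section:main}

For the Hamiltonian of the particle we make the following standing
assumption.
\begin{description}
\item[(A0)] $\Hp$ is a self-adjoint operator in $L^{2}(\R^{3})$, and
$\Ep:=\inf\sigma(\Hp)>-\infty$.
\end{description}
Only in Theorem \ref{theorem:uniform} do we need
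$\Hp=\frac12p^{2}+V$, with $p=-i\nabla_{x}$ and a real potential $V$ in
one of two classes.
\begin{description}
\item[(C1)] $\Hp$ is self-adjoint on $D(p^{2})\cap D(V)$, and
$|x|^{2}\le c_{1}V(x)+c_{2}$ a.e.\ for some $c_{1},c_{2}>0$.
\item[(C2)] $V\in L^{2}(\R^{3})+L^{\infty}(\R^{3})$, $V(x)\to0$ as
$|x|\to\infty$, and $\Ep<0$.
\end{description}
These contain the classes of the same names in \cite{hirokawa}. Each of
them implies (A0), and so does assumption (A) of that paper.

Let $\cF$ be the symmetric Fock space over $L^{2}(\R^{3})$, and let
$$\cH=L^{2}(\R^{3})\otimes\cF=L^{2}(\R^{3},d^{3}x;\cF).$$
A vector $\psi\in\cH$ is a sequence of functions
$\psi^{(n)}(x;k_{1},\dots,k_{n})$, $n\ge0$. It is a {\it finite particle
vector} if only finitely many of them are nonzero. Inner products are
antilinear in the first argument, and that of $L^{2}(\R^{3})$ is written
$(f,g)$. We omit identity factors in tensor products. An operator in $\cF$
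that depends on $x$ acts in $\cH$ fiber by fiber.

Let $a(f)$ and $\ad(f)$ be the annihilation and creation operators, so
that
$$(a(f)\psi)^{(n)}(x;k_{1},\dots,k_{n})
=\sqrt{n+1}\int f(k)^{*}\psi^{(n+1)}(x;k,k_{1},\dots,k_{n})\,d^{3}k$$
and $[a(f),\ad(g)]=(f,g)$. Put $\phi(f)=a(f)+\ad(f)$. With
$\omega(k)=|k|$, the field energy is $\Hf=d\Gamma(\omega)$. The number
operator is $\Nf=d\Gamma(1)$. We recall the elementary relations
\begin{align}
\|\ad(f)\psi\|^{2}&=\|f\|^{2}\|\psi\|^{2}+\|a(f)\psi\|^{2},
\label{eq:ccr}\\
\|a(f)\psi\|&\le\|f/\sqrt{\omega}\|\,\|\Hf^{1/2}\psi\|.
\label{eq:relative}
\end{align}

Fix an ultraviolet cutoff $\Lambda>0$ and a coupling constant $q\in\R$.
For an IR cutoff $0\le\kappa<\Lambda$, Nelson's Hamiltonian is
$$H_{\kappa}=\Hp+\Hf+q\,\phi(\lambda_{\kappa,x}),\qquad
\lambda_{\kappa,x}(k)=
\frac{{\bf 1}_{\{\kappa\le|k|\le\Lambda\}}}{(2\pi)^{3/2}\sqrt{2|k|}}\,
e^{-ikx}.$$
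We write $H$ for $H_{\kappa}$ with $\kappa=0$. By (\ref{eq:ccr}),
(\ref{eq:relative}) and the Kato--Rellich theorem, $H_{\kappa}$ is
self-adjoint on $D(\Hp)\cap D(\Hf)$ and bounded from below. A {\it ground
state} is an eigenvector with eigenvalue
$E_{\kappa}:=\inf\sigma(H_{\kappa})$.

Let $\cD$ be the space of finite particle vectors in $D(\Hp)\cap D(\Hf)$.
Truncation of the boson number commutes with $\Hp+\Hf$, so $\cD$ is a core
for $\Hp+\Hf$, and hence for $H_{\kappa}$. If
$f,\omega f\in L^{2}(\R^{3})$, then $\ad(f)\cD\subset\cD$, and the
commutation relations give
\begin{equation}
[H_{\kappa},\ad(f)]=\ad(\omega f)+q\,(\lambda_{\kappa,x},f)
\qquad\mbox{on }\cD.
\label{eq:basic}
\end{equation}

\begin{theorem}[absence of eigenvalues for $\kappa=0$]
\label{theorem:absence}
Assume (A0) and $q\ne0$. Then $H$ has no eigenvalue. In particular, $H$
has no ground state in $\cH$.
\end{theorem}

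This contains Theorems 2.1 and 2.2 of \cite{hirokawa}. The first of these
excludes ground states in $D(x^{2})$ under (A), and the second excludes
all ground states under (C1) or (C2).

\begin{theorem}[number of soft bosons]
\label{theorem:number}
Assume (A0) and $0<\kappa<\Lambda$. Let $\psi_{\kappa}\in D(|x|)$ be a
normalized ground state of $H_{\kappa}$. Then $\psi_{\kappa}\in D(\Nf)$
and
\begin{equation}
\frac{q^{2}}{4\pi^{2}}\log\frac{\Lambda}{\kappa}
-\frac{q^{2}\Lambda^{2}}{8\pi^{2}}\,\||x|\psi_{\kappa}\|^{2}
\le\langle\psi_{\kappa},\Nf\psi_{\kappa}\rangle
\le\frac{q^{2}}{4\pi^{2}}\log\frac{\Lambda}{\kappa}.
\label{eq:number}
\end{equation}
\end{theorem}

\begin{theorem}[soft-boson divergence]
\label{theorem:uniform}
Let $V$ be in (C1) or (C2), and let $q\in\R$. There is a constant $C$,
independent of $\kappa\in(0,\Lambda)$, such that every normalized ground
state $\psi_{\kappa}$ of $H_{\kappa}$ satisfies
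$\||x|\psi_{\kappa}\|\le C$. Hence (\ref{eq:number}) holds, and it remains
true with $C$ in place of $\||x|\psi_{\kappa}\|$.
\end{theorem}

These two results imply Theorems 2.3 and 2.4 of \cite{hirokawa}, where the
logarithm has the coefficient $q^{2}/8\pi^{2}$ in the lower bound and
$q^{2}/2\pi^{2}$ in the upper bound. For the existence of $\psi_{\kappa}$
when $\kappa>0$, which we do not use, see \cite{gerard,spohn}.

\section{An identity for a bounded commutator}
\label{section:identity}

Fix $0<\varepsilon<\Lambda$ and let $B=\{k:|k|<\varepsilon\}$. We split
off the interaction with the modes in $B$:
$$H=H_{\varepsilon}+q\,\phi(v_{x}),\qquad
v_{x}:={\bf 1}_{B}\,\lambda_{0,x}.$$
The IR singularity enters only through the value of the norm
\begin{equation}
\|v_{x}\|=\Bigl(\int_{B}\frac{d^{3}k}{2(2\pi)^{3}|k|}\Bigr)^{1/2}
=\gamma\varepsilon,\qquad\gamma:=(8\pi^{2})^{-1/2}.
\label{eq:size}
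\end{equation}

Let $P=P_{\varepsilon}$ be the orthogonal projection that multiplies
$\psi^{(n)}$ by $\prod_{j=1}^{n}{\bf 1}_{B^{c}}(k_{j})$. It preserves
$\cD$ and commutes with $\Hp$ and $\Hf$. The definition of $a(f)$ gives
$a(f)P=Pa({\bf 1}_{B^{c}}f)$ on finite particle vectors. By this identity
and its adjoint, $P$ commutes with $H_{\varepsilon}$, and
\begin{equation}
a(f)P=0,\qquad P\ad(f)=0\qquad\mbox{if $f$ vanishes outside $B$.}
\label{eq:vacuum}
\end{equation}
If $f$ and $h$ vanish outside $B$, then $a(f)\ad(h)P=(f,h)P$, so
(\ref{eq:ccr}) yields
\begin{equation}
\|Pa(f)\|=\|\ad(f)P\|=\|f\|,\qquad
\|\ad(f)\ad(h)P\|\le\sqrt2\,\|f\|\,\|h\|.
\label{eq:norms}
\end{equation}
We set
$$g:=v_{0}/\|v_{0}\|,\qquad A:=\ad(g)P.$$
Thus $\|A\|=1$ and $A\cD\subset\cD$.

\begin{proposition}
\label{proposition:commutator}
On $\cD$ we have
\begin{equation}
[H,A]=q\,(v_{x},g)P+R,
\label{eq:commutator}
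\end{equation}
where $R$ is a bounded operator with $PR=0$ and
$\|R\|\le(1+3\gamma|q|)\,\varepsilon$.
\end{proposition}

\proof
Since $P$ commutes with $H_{\varepsilon}$ and
$(\lambda_{\varepsilon,x},g)=0$, formula (\ref{eq:basic}) gives
$[H_{\varepsilon},A]=\ad(\omega g)P$. By (\ref{eq:vacuum}),
$$\phi(v_{x})A=(v_{x},g)P+\ad(v_{x})\ad(g)P,\qquad
A\phi(v_{x})=\ad(g)Pa(v_{x}).$$
Hence (\ref{eq:commutator}) holds with
$$R=\ad(\omega g)P+q\,\ad(v_{x})\ad(g)P-q\,\ad(g)Pa(v_{x}).$$
The leftmost factor of each term creates a boson in $B$, so $PR=0$ by
(\ref{eq:vacuum}). By (\ref{eq:size}) and (\ref{eq:norms}), the three
terms have norms at most $\varepsilon$, $\sqrt2\,\gamma|q|\varepsilon$ and
$\gamma|q|\varepsilon$, respectively.
\qed

\section{Absence of eigenvalues for $\kappa=0$}
\label{section:absence}

\underline{\it Proof of Theorem \ref{theorem:absence}}:
Let $H\psi=E\psi$ with $E\in\R$. For every $\eta\in\cD$,
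(\ref{eq:commutator}) gives
$$\langle\psi,\,q(v_{x},g)P\eta+R\eta\rangle
=\langle\psi,A(E-H)\eta\rangle.$$
Let $\eta\to\psi$ in the graph norm of $H$. The right side tends to zero
because $A$ is bounded. Since $R=(1-P)R$, we obtain
\begin{equation}
q\,\langle\psi,(v_{x},g)P\psi\rangle=-\langle(1-P)\psi,R\psi\rangle.
\label{eq:virial}
\end{equation}
By (\ref{eq:size}), $(v_{x},g)=\gamma\varepsilon\,m_{\varepsilon}(x)$,
where
$$m_{\varepsilon}(x):=\int_{|k|<\varepsilon}|g(k)|^{2}e^{ikx}\,d^{3}k$$
is an average of $e^{ikx}$ over $|k|<\varepsilon$. Dividing
(\ref{eq:virial}) by $\varepsilon$, we get
\begin{equation}
\gamma|q|\,|\langle\psi,m_{\varepsilon}P_{\varepsilon}\psi\rangle|
\le(1+3\gamma|q|)\,\|(1-P_{\varepsilon})\psi\|\,\|\psi\|.
\label{eq:final}
\end{equation}
Both $m_{\varepsilon}$ and $P_{\varepsilon}$ multiply $\psi^{(n)}$ by
functions that are bounded by $1$ and tend to $1$ almost everywhere as
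$\varepsilon\to0$. By dominated convergence, the left side of
(\ref{eq:final}) tends to $\gamma|q|\,\|\psi\|^{2}$ and the right side
tends to $0$. Therefore $\psi=0$.
\qed

\begin{remark}
{\rm The proof uses that $\|v_{x}\|/\varepsilon$ does not tend to zero, as
is the case for Nelson's coupling. For modified couplings with
$\|v_{x}\|=o(\varepsilon)$ and $\lambda_{0,x}/\omega\notin L^{2}$, and for
the model without ultraviolet cutoff, we make no claim. These cases lie
outside the setting of \cite{hirokawa}; ground states for them are treated
in \cite{hm}.}
\end{remark}

\section{Estimate of the total number of soft bosons}
\label{section:number}

In this section $0<\kappa<\Lambda$, and $\psi$ is a normalized ground
state of $H_{\kappa}$. To count its bosons we do use the pull-through
formula, in the almost-everywhere form of \cite{dg}. The lower bound comes
from projecting that formula onto $\psi$, as in \cite[\S 3]{ahh2}.

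Put $(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(x;k,\cdot)$. By Tonelli's
theorem, $\int\omega(k)\|a(k)\psi\|^{2}d^{3}k=\|\Hf^{1/2}\psi\|^{2}$. So
$k\mapsto a(k)\psi$ belongs to
$L^{2}_{\mathrm{loc}}(\R^{3}\setminus\{0\};\cH)$.

\begin{lemma}
For a.e.\ $k$, we have $a(k)\psi\in D(H_{\kappa})$ and
\begin{equation}
(H_{\kappa}-E_{\kappa}+\omega(k))\,a(k)\psi
=-q\,\lambda_{\kappa,x}(k)\,\psi.
\label{eq:pull}
\end{equation}
\end{lemma}

\proof
Let $\eta\in\cD$ and $f\in C_{0}^{\infty}(\R^{3}\setminus\{0\})$. Insert
(\ref{eq:basic}) into
$\langle(H_{\kappa}-E_{\kappa})\ad(f)\eta,\psi\rangle=0$. This gives
$$\int f(k)^{*}\Bigl\{
\langle(H_{\kappa}-E_{\kappa}+\omega(k))\eta,a(k)\psi\rangle
+q\langle\eta,\lambda_{\kappa,x}(k)\psi\rangle\Bigr\}d^{3}k=0.$$
Hence the expression in braces vanishes for a.e.\ $k$. One null set serves
for all $\eta$ in a countable subset of $\cD$ that is dense in the graph
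norm, and hence for all $\eta\in D(H_{\kappa})$. The lemma follows because
$H_{\kappa}$ is self-adjoint.
\qed

\noindent\underline{\it Proof of Theorem \ref{theorem:number}}:
Set $w(k)=q^{2}|\lambda_{\kappa,0}(k)|^{2}/\omega(k)^{2}$. Then
\begin{equation}
w(k)\,|\langle\psi,e^{-ikx}\psi\rangle|^{2}
\le\|a(k)\psi\|^{2}\le w(k)\qquad\mbox{for a.e.\ }k.
\label{eq:two-sided}
\end{equation}
The upper bound follows from (\ref{eq:pull}) and
$H_{\kappa}\ge E_{\kappa}$. The lower bound follows by taking the inner
product of (\ref{eq:pull}) with $\psi$.

In particular $a(k)\psi=0$ for a.e.\ $|k|<\kappa$. Thus
$\|\Nf\psi\|\le\kappa^{-1}\|\Hf\psi\|<\infty$, and
$\langle\psi,\Nf\psi\rangle=\int\|a(k)\psi\|^{2}d^{3}k$. From
$|z|^{2}\ge2\,\mathrm{Re}\,z-1$ and $\cos t\ge1-t^{2}/2$ we get
$$|\langle\psi,e^{-ikx}\psi\rangle|^{2}\ge1-|k|^{2}\,\||x|\psi\|^{2}.$$
Finally,
$$\int w(k)\,d^{3}k=\frac{q^{2}}{4\pi^{2}}\log\frac{\Lambda}{\kappa},
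\qquad
\int|k|^{2}w(k)\,d^{3}k\le\frac{q^{2}\Lambda^{2}}{8\pi^{2}}.$$
So (\ref{eq:number}) follows by integrating (\ref{eq:two-sided}).
\qed

\section{Uniform bound on the position in ground states}
\label{section:position}

We treat the two classes in turn. Throughout, $\psi$ is a normalized
ground state of $H_{\kappa}$.

\begin{proposition}
\label{proposition:C1}
If $V$ is in (C1), then
$\||x|\psi\|^{2}\le c_{1}(\Ep+q^{2}\Lambda/4\pi^{2})+c_{2}$.
\end{proposition}

\proof
Trial states without bosons show that $E_{\kappa}\le\Ep$. By
(\ref{eq:relative}),
$$\Hf+q\phi(\lambda_{\kappa,x})
\ge-q^{2}\|\lambda_{\kappa,0}/\sqrt{\omega}\|^{2}
\ge-q^{2}\Lambda/4\pi^{2}.$$
Hence $\langle\psi,\Hp\psi\rangle\le\Ep+q^{2}\Lambda/4\pi^{2}$. It remains
to use $|x|^{2}\le c_{1}\Hp+c_{2}$, which holds as a form inequality on
$D(\Hp)$.
\qed

Now let $V$ be in (C2). Then $V$ is infinitesimally $p^{2}$-bounded, so
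the form domain of $H_{\kappa}$ is $\cQ=D(|p|)\cap D(\Hf^{1/2})$. Let
$h_{x}$ be the quadratic form of $\Hf+q\phi(\lambda_{\kappa,x})$ in $\cF$.
The form of $H_{\kappa}$ is
$$Q(\Psi)=\int\Bigl\{\tfrac12\|\nabla\Psi(x)\|^{2}
+V(x)\|\Psi(x)\|^{2}+h_{x}(\Psi(x))\Bigr\}d^{3}x.$$
Let $Q^{0}$ be this form with $V=0$, and let $E_{\kappa}^{0}$ be its
infimum over unit vectors. The next lemma and its proof are the Nelson
model version of the binding inequality of Griesemer, Lieb and Loss
\cite[Theorem 3.1]{gll}.

\begin{lemma}
\label{lemma:binding}
$E_{\kappa}\le E_{\kappa}^{0}+\Ep$.
\end{lemma}

\proof
Take $F\in\cQ$ and a real $u\in C_{0}^{\infty}(\R^{3})$, both normalized.
Let $U_{y}$ multiply the $n$-boson component by
$e^{iy(k_{1}+\dots+k_{n})}$, so that $h_{x}(U_{y}\Phi)=h_{x+y}(\Phi)$. Put
$\Psi_{y}(x)=u(x)U_{y}F(x+y)$. Integration in the variables $x$ and $x+y$
gives
$$\int\|\Psi_{y}\|^{2}d^{3}y=1,\qquad
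\int Q(\Psi_{y})\,d^{3}y=Q^{0}(F)+(u,\Hp u).$$
Here the mixed term in the kinetic energy drops out, since it contains the
factor $\int u\nabla u\,d^{3}x=0$. Thus
$E_{\kappa}\le Q^{0}(F)+(u,\Hp u)$. Take the infimum over $F$ and $u$.
Real $u\in C_{0}^{\infty}$ suffice to reach $\Ep$, because
$C_{0}^{\infty}$ is a core for $\Hp$ and $\Hp$ commutes with complex
conjugation.
\qed

\begin{proposition}
\label{proposition:C2}
Let $V$ be in (C2), and choose $\rho>0$ such that $|V(x)|\le|\Ep|/2$ for
$|x|\ge\rho$. Then $\||x|\psi\|\le\rho+|\Ep|^{-1/2}$.
\end{proposition}

\proof
We use the localization argument of \cite{gll,hirokawa} with a linear
weight in place of an exponential one. Let
$G(x)=\min\{(|x|-\rho)_{+},n\}$. This function is bounded and Lipschitz
with $|\nabla G|\le1$, so it preserves $\cQ$. The product rule and the
eigenvalue equation give
$$Q(G\psi)=\mathrm{Re}\,\langle G^{2}\psi,H_{\kappa}\psi\rangle
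+\tfrac12\||\nabla G|\psi\|^{2}
\le E_{\kappa}\|G\psi\|^{2}+\tfrac12.$$
Since $G$ vanishes for $|x|\le\rho$, Lemma \ref{lemma:binding} gives
$$Q(G\psi)\ge\bigl(E_{\kappa}^{0}-\tfrac12|\Ep|\bigr)\|G\psi\|^{2}
\ge\bigl(E_{\kappa}+\tfrac12|\Ep|\bigr)\|G\psi\|^{2}.$$
Hence $\|G\psi\|^{2}\le|\Ep|^{-1}$. Let $n\to\infty$ by monotone
convergence, and use $|x|\le\rho+(|x|-\rho)_{+}$.
\qed

\noindent\underline{\it Proof of Theorem \ref{theorem:uniform}}:
The bounds in Propositions \ref{proposition:C1} and \ref{proposition:C2}
do not depend on $\kappa$. Combine them with Theorem \ref{theorem:number}.
\qed

\end{document}
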